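\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\T}{\widehat{T}}

\title{A sharp characterization of hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We classify smooth projective $n$-folds swept out by quadrics of dimension $m\geq n/2$ through a point. For $n>16$ they are hyperquadrics, and the bound on $m$ is optimal. Below this bound we obtain complete intersections: when $3m\geq n+2\log_2n+5$, and also when $m>n/3$ if the point is general and $n\geq 27$.
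\end{abstract}
\maketitle

\section{Introduction}
The ground field is $\C$. By the Lefschetz principle, our theorems hold over every algebraically closed field of characteristic zero. Let $X\subsetneq\p^N$ be a smooth non-degenerate variety of dimension $n$. It is {\em swept out by $m$-dimensional hyperquadrics through $z\in X$} if a general point of $X$ is joined to $z$ by an irreducible reduced $m$-dimensional quadric contained in $X$. The quadric may be singular and $z$ may be a special point.

Kachi and Sato \cite{KS} showed that such an $X$ is a hyperquadric if the quadrics are smooth and $m$ is at least about $3n/5$. Fu \cite[Thm. 2]{Fu} reached the same conclusion for $m\geq[n/2]+2$, and Beltrametti and Ionescu \cite{BI} treated this range without the fixed point. The next value $m=[n/2]+1$ was settled by Fu when $N\geq 3n/2$ \cite[Prop. 3]{Fu}, and by Li when $X$ is defined by quadrics or Hartshorne's conjecture holds \cite[Thm. 1.2]{Li}.

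Our main result (Thm. \ref{main}) is an unconditional classification in the whole range $m\geq n/2$. Apart from hyperquadrics there is a short list of varieties, the largest being the Cayley plane. In particular, {\em if $m\geq n/2$ and $n>16$, then $X$ is a hyperquadric}. The bound on $m$ cannot be lowered for any $n\geq3$, since smooth intersections of two quadrics have $m=[(n-1)/2]$ \cite[Prop. 3.1]{Li}.

Below $n/2$ one must therefore allow complete intersections. We prove (Thm. \ref{third}) that nothing else occurs if $3m\geq n+2\log_2n+5$. If $z$ is general and $n\geq27$, then $m>n/3$ suffices. This leads to a characterization of odd-dimensional intersections of two quadrics (Cor. \ref{two}). We do not determine all the multidegrees that occur in this second range.

The proofs have two ingredients. The first is a criterion for a Fano manifold to be a complete intersection (Thm. \ref{ci}). The closest earlier work is Fedorov's \cite{Fed}, which also uses Zak's theorem on tangencies and a factorization of the Chern polynomial of the normal bundle, under the hypothesis $\deg X<n$. We obtain the factorization from the lines through a general point, computing Chern classes as in \cite{AC}.

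The second ingredient is a vector bundle on the space of conics through two points of a quadric of the family; it bounds the codimension of $X$. Spaces of conics through two general points are studied in \cite{IR2} and \cite{Pan}. We estimate the rank of our bundle by Tango's Chern class argument \cite{Tan} and Atiyah's $\gamma$-operations \cite{Ati}. Topological $K$-theory was applied to $LQEL$-manifolds by Nash \cite{Nas}.

\section{Preliminaries}
Throughout, $X\subsetneq\p^N=\p(V)$ is smooth, irreducible and non-degenerate, of dimension $n$, codimension $c$ and secant defect $\delta=2n+1-\dim SX$. Its hyperplane class is $H$. For $p\in X$, let $\T_p\subset V$ be the cone over the embedded tangent space. The bundle
$$F=N_{X|\p^N}(-1)=(V\otimes\O_X)/\T$$
is globally generated. We write $c_\bullet(E)$ for the total Chern class of a bundle $E$ and $[E]$ for its class in topological $K$-theory.

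\begin{Prop}\label{classical}
\begin{enumerate}
\item[(i)] {\rm(\cite[I.1.8]{Zak})} If a linear space $L\subsetneq\p^N$ is tangent to $X$ along a subvariety $Z$, then $\dim Z\leq\dim L-n$.
\item[(ii)] {\rm(\cite{Lar})} $H^j(\p^N,\Z)\simeq H^j(X,\Z)$ for $j\leq n-c$, and $\Pic(X)=\Z H$ if $n-c\geq2$.
\item[(iii)] {\rm(Griffiths, \cite[\S7.3]{Laz})} If $E$ is a globally generated bundle on $X$, then $H^j(K_X\otimes E\otimes\det E\otimes\O(t))=0$ for $j,t>0$.
\item[(iv)] {\rm(\cite{Fal}, \cite{Bad})} If $n\geq3$, $c<n$ and $F$ is a sum of line bundles, then $X$ is a complete intersection.
\end{enumerate}
\end{Prop}

We call $X$ {\em prime Fano} of index $i$ if $\Pic(X)=\Z H$ and $-K_X=iH$ with $i>0$. In that case we put
$$b=n-i,\qquad e=2i-n,$$
so that $n=e+2b$, $i=e+b$ and $c_1(F)=(b+1)H$. By the Kobayashi--Ochiai theorem $b\geq0$, with equality only for hyperquadrics. We denote by $Y\subset\p^{n-1}$ the variety of lines of $X$ through a general point $y$.

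The variety $X$ is {\em conically connected} if two general points lie on an irreducible conic in $X$. It is an {\em $LQEL$-manifold} if they lie on a $\delta$-dimensional quadric in $X$.

\begin{Prop}\label{known}
\begin{enumerate}
\item[(i)] {\rm(\cite{HK}, \cite{IR}; see \cite[Prop. 2]{Fu})} If $X$ is prime Fano with $e\geq3$, then $Y$ is smooth and irreducible of dimension $i-2$. If also $3i>2n$, then $X$ is conically connected and $SY=\p^{n-1}$.
\item[(ii)] {\rm(\cite[\S\S2--3]{Fu})} If $X$ is swept out by $m$-dimensional hyperquadrics through a point, then it is conically connected and $\delta\geq m$. If it is moreover prime Fano, which is automatic for $m\geq3$, then $e\geq m$.
\item[(iii)] {\rm(\cite[Prop. 3.2]{IR2}, \cite[Thm. 2.8]{Rus})} A conically connected prime Fano manifold with $e=\delta\geq3$ is an $LQEL$-manifold, and $2^{[(\delta-1)/2]}$ divides $n-\delta$.
\end{enumerate}
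\end{Prop}

Here are the classification results we need. The spinor tenfold is denoted by $S^{10}\subset\p^{15}$.

\begin{Prop}\label{lists}
Let $X$ be linearly normal and not a complete intersection.
\begin{enumerate}
\item[(i)] {\rm(\cite[Thm. 2.2]{IR})} If $X$ is conically connected and not prime Fano, then $n\geq2$, and $X$ is a Segre product of two projective spaces or has $\delta=1$. The surfaces of the second kind are the Veronese surface and the cubic scroll.
\item[(ii)] {\rm(\cite{Fuj}, \cite{Muk}, \cite{Mel})} Let $X$ be prime Fano. If $b=1$ and $n\geq4$, it is a linear section of $\G(1,4)$. If $b=2$ and $n\geq8$, it is $\G(1,5)$ or a linear section of $S^{10}$.
\item[(iii)] {\rm(\cite{Mok})} If $X$ is prime Fano and $Y\subset\p^{n-1}$ is $S^{10}\subset\p^{15}$, then $X$ is the Cayley plane $E_6/P_1\subset\p^{26}$.
\end{enumerate}
\end{Prop}

Let $X$ be prime Fano, let $p\in X$, and let $Z$ be a subvariety of a hyperplane not containing $p$ such that the cone over $Z$ with vertex $p$ lies in $X$. The spaces $H^0(\ell,F|_\ell(-p))$, for the lines $\ell$ joining $p$ to $Z$, form a bundle $\A_p$ of rank $b+1$ on $Z$.

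\begin{Lem}\label{lines}
We have $[F|_Z]=c+[\A_p]-[\A_p(-1)]$. For $p=y$ general and $Z=Y$, we have $\A_y=N_{Y|\p^{n-1}}(-1)$.
\end{Lem}
\begin{proof}
The family of lines $\pi:\p(\O\oplus\O(-1))\to Z$ has sections $D_p$ and $D_Z$ mapping to $p$ and to $Z$, and $\O(D_Z)=\O(D_p)\otimes\pi^*\O(1)$. Evaluation along them gives
$$[\A_p]+c=[\pi_*F]=[\A_p(-1)]+[F|_Z].$$
Every line $\ell$ through $y$ is free, so $H^1(\ell,\T)=0$. Hence $\T_y\to H^0(\ell,F(-y))$ is onto. Its kernel $H^0(\ell,\T)$, taken modulo $y$, is the cone over the tangent space to $Y$ at $\ell$.
\end{proof}

\section{A criterion for complete intersections}

\begin{Thm}\label{ci}
A prime Fano manifold with $e\geq c+2$ and $e\geq b+3$ is a complete intersection.
\end{Thm}

In terms of the index, the hypotheses are $2i\geq N+2$ and $3i\geq2n+3$. They are in force throughout this section.

\begin{Lem}\label{roots}
We have $n\geq3c$, and $c_\bullet(F)=\prod_{j=1}^c(1+x_jH)$ with positive integers $x_j$.
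\end{Lem}
\begin{proof}
Write $\A=\A_y$ and $h=c_1(\O_Y(1))$. Differentiation at $y$ gives a map $\A(-1)\to F_y\otimes\O_Y$, so each nonzero $\xi\in F_y^*$ defines a section of $\A^*(1)$. Since $F|_\ell$ is the sum of a trivial bundle and an ample one, this section vanishes at $\ell$ exactly when the hyperplane $\xi$ is tangent to $X$ along $\ell$. A non-empty zero locus would have dimension at least $\dim Y-(b+1)=e-3$. Then $\xi$ would be tangent along a cone of dimension at least $e-2\geq c$, against Prop. \ref{classical}(i). Thus $\A(-1)\to F_y\otimes\O_Y$ is onto. In particular $c\leq b+1$, and $n=e+2b\geq3c$.

By Prop. \ref{classical}(ii), the Chern classes of $F$ are multiples of powers of $H$. By Grothendieck--Riemann--Roch for $\p(\O\oplus\O(-1))\to Y$, those of $\A$ are rational multiples of powers of $h$. Write
$$c_\bullet(F)=\prod_{j=1}^c(1+x_jH),\qquad c_\bullet(\A)=\prod_{j=1}^{b+1}(1+a_jh)$$
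with $x_j,a_j\in\C$. The surjection above shows that $c_\bullet(\A(-1))$ has degree at most $b+1-c$, so at least $c$ of the $a_j$ equal $1$. Lemma \ref{lines} gives
$$\prod(1+x_jh)\prod(1+(a_j-1)h)=\prod(1+a_jh).$$
Both sides have degree at most $b+1\leq\dim Y$, so this is an identity of polynomials. Let $\alpha(t)$ be the number of $a_j$ equal to $t$. Then each $t\neq0$ occurs $\alpha(t)-\alpha(t+1)$ times among the $x_j$. Summing over $t=1,2,\dots$, we find that $\alpha(1)\geq c$ of the $x_j$ are positive integers.
\end{proof}

\begin{Lem}\label{split}
Let $E$ be a globally generated bundle on $X$ of rank $\rho\leq c$. Assume that $c_\bullet(E)=\prod_{j=1}^\rho(1+x_jH)$ with positive integers $x_j$ of sum at most $b+1$. Then $E\simeq\bigoplus\O(x_j)$.
\end{Lem}
\begin{proof}
Let $x=\min x_j$. By induction it suffices to show that $\O(x)$ is a direct summand of $E$.

{\em Step 1: there is a nonzero map $E\to\O(x)$.} Since $0\leq x_j-x<i$, Riemann--Roch and Kodaira vanishing give
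$$\chi(E^*(x))=\sum\chi(\O(x-x_j))=\#\{j:x_j=x\}>0.$$
There is an exact sequence of bundles $0\to E^*\to\O^{\oplus a}\to R\to0$, with $\det R=\det E$. By Prop. \ref{classical}(iii), $R(x)$ has no higher cohomology. Hence $H^j(E^*(x))=0$ for $j\geq2$, and $H^0(E^*(x))\neq0$.

{\em Step 2: every such map is onto.} Let its image be $I(x)$ and let $\widetilde X\subset\p(E)$ be the blow-up of the ideal $I$, with $I\O_{\widetilde X}=\O(-D)$. The line bundle $L=xH-D$ is the tautological quotient of $E$ on $\widetilde X$. Therefore $L$ is nef, $L+H$ is ample, and $\prod(L-x_jH)=0$. Put
$$\mu(t^j)=L^jH^{n-j}/H^n\qquad(0\leq j\leq n).$$
This extends uniquely to a linear form $\mu$ on $\Q[t]$ vanishing on the multiples of $\prod(t-x_j)$. As $D$ is effective,
\begin{equation}\label{bound}
0\leq\mu(t^j)\leq x^j\qquad(0\leq j\leq n).
\end{equation}
For $j\leq c$, the push-forward of $L^j$ lies in $H^{2j}(X,\Z)=\Z H^j$, so $\mu(t^j)\in\Z$.

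Let $\phi$ be a monic divisor of $\prod(t-x_j)$ of least degree such that $\mu$ vanishes on $\phi\,\Q[t]$. Let $\lambda$ be its largest root, and write $\phi=(t-\lambda)\psi$ with $\psi=\prod_{j\in J}(t-x_j)$. Then $\mu(\psi\theta)=\mu(\psi)\theta(\lambda)$ for every polynomial $\theta$. By minimality, the integer $\mu(\psi)$ is nonzero.

Suppose $J\neq\emptyset$, and consider
$$\Psi=\prod_{j\in J}(t^{2x_j}-x_j^{2x_j}),\qquad\deg\Psi\leq2b+2\leq n.$$
The polynomial $(t^{2x_j}-x_j^{2x_j})/(t-x_j)$ has value at least $2x_j^{2x_j}$ at $\lambda\geq x_j$. Hence $|\mu(\Psi)|\geq\prod_J2x_j^{2x_j}$. On the other hand, the expansion of $\Psi$ has terms of both signs, so \eqref{bound} gives
$$|\mu(\Psi)|<\prod_J(x^{2x_j}+x_j^{2x_j})\leq\prod_J2x_j^{2x_j}.$$
This contradiction shows that $J=\emptyset$. So $\mu(t^j)=\lambda^j$, and \eqref{bound} forces $\lambda=x$. It follows that $D\cdot(L+H)^{n-1}=0$, whence $D=0$.

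{\em Step 3: the surjection splits.} Let $E'$ be its kernel. The bundle $E'(x)$ is a quotient of $\Lambda^2E$, so it is globally generated. We have
$$E'(-x)=K_X\otimes E'(x)\otimes\det(E'(x))\otimes\O(t)$$
with $t=i-\sum x_j-\rho x\geq i-2(b+1)>0$. Prop. \ref{classical}(iii) gives $H^1(E'(-x))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
By Lemmas \ref{roots} and \ref{split}, $F$ is a sum of line bundles and $n\geq3c$. Apply Prop. \ref{classical}(iv).
\end{proof}

\section{Conics through two points}\label{conics}
In this section $X$ is not a hyperquadric, and it is swept out by hyperquadrics of dimension $m\geq3$ through $z$. Thus $X$ is prime Fano, $b\geq1$, and
$$g:=e-m\geq0.$$
Fix a general point $y$ and a quadric $Q$ of the family through $y$ and $z$. By ``$z$ is general'' we mean that $(y,z)$ can be taken general in $X\times X$.

As $X$ is not a cone, projection from $z$ is generically finite, so $z\notin\T_y$. In particular the line $\langle y,z\rangle$ is not in $X$. Also $y\notin\T_z$, by non-degeneracy. We can therefore write the span of $Q$ as $\p(\C z\oplus\C y\oplus U)$, with $U\subset\T_y\cap\T_z$ of dimension $m$, so that
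$$Q=\{[uz+vy+w]:uv=q(w)\}.$$
Here $q$ is a quadratic form on $U$ of rank $r\geq1$. For $w\in P:=\p(U)$, let $C_w=Q\cap\langle y,z,w\rangle$. This conic is smooth if $q(w)\neq0$, and is $\langle y,w\rangle\cup\langle z,w\rangle$ otherwise. Let $\pi:\mathcal C\to P$ be the family of these conics. It has two sections, again called $y$ and $z$, with normal bundle $\O_P(-1)$.

\begin{Lem}\label{onto}
The map $V\to H^0(C,F)$ is onto for every smooth conic $C\subset X$ through $y$ and $z$. If $z$ is general, it is also onto for every reducible $C=C_w$.
\end{Lem}
\begin{proof}
We show that $H^1(C,\T)=0$. If $C$ is smooth, then $N_{C|X}$ is ample because $y$ is general \cite[II.3.11]{Kol}. The bundle $\T|_C$ is an extension of $N_{C|X}(-H)$ by $\O_{\p^1}(-1)^{\oplus2}$, and both have vanishing $H^1$.

Let $z$ be general and $C=\ell\cup\ell'$. Both lines are free, so $H^1(C,T_X)=0$. Maps to $X$ from a two-pointed reducible conic which send both components to free lines form a smooth scheme. Generic smoothness of its evaluation map to $X\times X$ gives $H^1(C,T_X(-y-z))=0$. Since $\O_C(y+z)=\O_C(1)$, this says that $H^0(\ell,\T)$ and $H^0(\ell',\T)$ span $\T_w/\C w$. Both contain $w$, so they span $\T_w$. Together with $H^1(\ell,\T)=H^1(\ell',\T)=0$, this gives the vanishing.
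\end{proof}

Put $W=\T_y+\T_z$ and $\dim W=n+1+s$.

\begin{Lem}\label{W}
We have $\T_p\subset W$ for all $p\in Q$. If $s\leq e-2$ and $b\leq e-3$, then $X$ is a complete intersection.
\end{Lem}
\begin{proof}
Let $C\subset X$ be a smooth conic through $y$ and $z$, and write $F|_C$ as the sum of $\O^{\oplus\epsilon}$ and an ample bundle. By Lemma \ref{onto}, the cokernel $V/W$ of $V\to F_y\oplus F_z$ has dimension $\epsilon$. The $\epsilon$-dimensional space $H^0(C,F^*)\subset V^*$ annihilates $\T_p$ for all $p\in C$, so it equals $W^\perp$. Thus $\p(W)$ is tangent to $X$ along $C$, which gives the first claim.

The conic $C$ moves with $y$ and $z$ fixed in a family of dimension $h^0(N_{C|X}(-y-z))=e-1$. A plane through $y$ and $z$ contains only finitely many of these conics, so they sweep out a variety of dimension $e$. If $s\leq e-2$, then Prop. \ref{classical}(i) forces $W=V$. Hence $c=s$, and Theorem \ref{ci} applies.
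\end{proof}

We now construct the bundle mentioned in the introduction. On $Q$, let $\bar F=(W\otimes\O)/\T$, which has rank $s$. A section of $\bar F^*$ on any $C_w$ is a linear form on $W$ vanishing on $\T_y$ and $\T_z$, hence is zero. As $\omega_{C_w}=\O(-y-z)$, duality gives $H^1(C_w,\bar F(-y-z))=0$. Therefore
$$\K^+=\pi_*\bar F(-y-z)$$
is a vector bundle of rank $2b+2-s$ on $P$, with fibers $H^0(C_w,\bar F(-y-z))$.

On the smooth locus of $Q$ there is a natural map
$$\nu:\O_Q(1)=N_{Q|\langle Q\rangle}(-1)\to\bar F.$$
It extends to $Q$ by normality, and it is nonzero at $y$ and at $z$. So it makes $\O_P(1)=\pi_*\O(H-y-z)$ a subbundle of $\K^+$. We put
$$\K=\K^+/\O_P(1),\qquad k=\operatorname{rk}\K,\qquad\kappa=\deg\K.$$

Vectors of $\T_y\cap\T_z$ give sections of $\K^+$. A vector $\xi\in U$ gives, up to sign, the section $\partial_\xi q$ of $\O_P(1)$. With $K=(\T_y\cap\T_z)/U$ we obtain a map
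$$\varphi:K\otimes\O_P\to\K,$$
and the ranks are
\begin{equation}\label{ranks}
k=2b+1-s,\qquad\dim K=n+1-m-s=k+g.
\end{equation}
By Lemma \ref{onto}, the space $\T_y\cap\T_z$ generates $\K^+$ where $q\neq0$, and everywhere if $z$ is general. The map $\varphi$ is onto at the same points.

Set
$$f=[(r-1)/2],\qquad l=m-2-[r/2].$$
Choose $w_0\in U$ with $q(w_0)\neq0$. Its orthogonal contains an isotropic subspace of dimension $m-r+f=l+1$. Let $\Pi\simeq\p^l$ be the corresponding subspace of $P$. Through the lines $\langle y,w\rangle$, we also regard $\Pi$ as a subvariety of $Y$.

\begin{Lem}\label{class}
Let $B=[N_{Y|\p^{n-1}}(-1)|_\Pi]-[\O(1)]$, a class of rank $b$. Then
$$[\K|_\Pi]=B+B(-1)-(s-1).$$
In particular $\kappa=2\deg B-b$ if $m\geq5$.
\end{Lem}
\begin{proof}
For every point $p$ of the conic $C_{w_0}$, the space $\langle\Pi,p\rangle$ lies in $Q$. The bundles $\A_p$ on $\Pi$ thus form a connected family, and $[\A_z]=[\A_y]=B+[\O(1)]$. Over $\Pi$, each $C_w$ consists of two lines meeting at $w$. By Lemma \ref{lines},
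$$[\pi_*F]=([\A_y]+c)+([\A_z]+c)-[F|_\Pi]=[\A_y]+[\A_z(-1)]+c.$$
Now use $[\K^+]=[\pi_*F]-c-s$. For the last claim, note that $l\geq1$ when $m\geq5$.
\end{proof}

\begin{Lem}\label{gamma}
\begin{enumerate}
\item[(i)] If $k<b$, then $l<b$ and $k\geq l-\log_2b$.
\item[(ii)] If $f\geq1$, then $2^{f-1}$ divides $2^g\binom{b+g}{g+1}$. In all cases $g\geq f-1-\log_2(b+g)$.
\end{enumerate}
\end{Lem}
\begin{proof}
The reduced complex $K$-group of $\RP^{2a}$ is cyclic of order $2^a$. It is generated by $\sigma=[L]-1$, where $L$ is the complexified tautological bundle, and $\sigma^2=-2\sigma$ \cite{Ada}. Suppose a bundle $E$ of rank $\rho$ has class $\rho+t\sigma$. Since $\gamma^j([E]-\rho)=0$ for $j>\rho$ (cf. \cite{Ati}), we get
\begin{equation}\label{atiyah}
2^a\ \text{ divides }\ 2^{j-1}\tbinom tj\qquad\text{for all }j>\rho.
\end{equation}
Recall also that a power of $2$ dividing $\binom tj$, where $0<j\leq t$, is at most $t$.

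(i) Pull back by the natural map $\RP^{2l}\subset\RP^{2l+1}\to\Pi$, under which $\O(1)$ becomes $L$. Since $\sigma(2+\sigma)=0$, Lemma \ref{class} gives $[\K]=k+b\sigma$. Apply \eqref{atiyah} with $j=b$ and with $j=k+1$.

(ii) We may assume $f\geq1$. On a subspace of $U$ of dimension $2f+1$, write $q$ as the sum of the squares of the coordinates. Its real points give a copy of $\RP^{2f}$ in $\{q\neq0\}$. Over $\{q\neq0\}$ we have $\O(y-z)\simeq\pi^*\O(-1)$: this bundle is trivial on the fibers, and it can be computed on the section $y$. So $\pi_*\bar F(-y)$ and $\pi_*\bar F(-z)$ differ by a twist by $L$. Both have class
$$[\K]+[L]+s=2b+2+t\sigma$$
for some $t$. This class is therefore killed by $\sigma$, which means $t\equiv b+1\pmod{2^{f-1}}$. On $\RP^{2f-2}$ we get $[\K]=k+b\sigma$, so the rank $g$ bundle $\ker\varphi$ has class $g-b\sigma$. Apply \eqref{atiyah} with $j=g+1$.
\end{proof}

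\begin{Lem}\label{zero}
Assume $m\geq5$, $3m>n$ and $\kappa=0$. Then $Y\subset\p^{n-1}$ is a non-degenerate prime Fano manifold of index $\dim Y-b/2$, and $2^{[(e-3)/2]}$ divides $b$.
\end{Lem}
\begin{proof}
We have $e\geq5$ and $b<e$. By Prop. \ref{known}(i), $\dim Y=e+b-2$ and $SY=\p^{n-1}$, so $\delta(Y)=e-2$. By Prop. \ref{classical}(ii), $\O(1)$ generates $\Pic(Y)$. Lemma \ref{class} gives $\deg B=b/2$, so by adjunction $Y$ has index $i(Y)=\dim Y-b/2$. It follows that $3i(Y)>2\dim Y$ and $2i(Y)-\dim Y=\delta(Y)$. Now apply Prop. \ref{known}(i) and (iii) to $Y$, noting that $\dim Y-\delta(Y)=b$.
\end{proof}

\section{Varieties swept out by hyperquadrics of half dimension}

We begin with complete intersections. The case $2m>n$ of the next lemma is in \cite{Li}.

\begin{Lem}\label{cihalf}
A smooth non-degenerate complete intersection swept out by hyperquadrics of dimension $m\geq n/2$ through a point $z$ is a hyperquadric.
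\end{Lem}
\begin{proof}
If $2m>n$, the Lefschetz theorem shows that $\deg X$ divides $2$. Let $n=2m$, let $(d_1,\dots,d_c)$ be the multidegree, and suppose $\beta=\sum(d_j-1)\geq2$. For a general quadric $Q$ of the family and a general $y\in Q$, generic smoothness shows that the sections of $N_{Q|X}$ vanishing at $z$ span the fiber at $y$. Since $X$ is smooth, we have an exact sequence
$$0\to N_{Q|X}\to E=\O_Q(2)\oplus\O_Q(1)^{\oplus(m+c-1)}\to\textstyle\bigoplus\O_Q(d_j)\to0.$$
The coordinate ring of $Q$ is Cohen--Macaulay of dimension $m+1$, so the Buchsbaum--Rim complex of the last map is exact over this ring \cite[Thm. A2.10]{Eis}. Hence all sections of $N_{Q|X}$ come from sections of $\Lambda^{c+1}E\otimes\O(-\sum d_j)$, which is a sum of copies of $\O(2-\beta)$ and $\O(1-\beta)$. This forces $\beta=2$.

So $X$ is a cubic or an intersection of two quadrics. In the second case $\langle Q\rangle\not\subset X$, so we can cancel a summand $\O(2)$ in the sequence. In both cases $N_{Q|X}$ is the kernel of a regular sequence $\psi=(\psi_0,\dots,\psi_m)$. Its sections are Koszul relations $\omega\psi$, with $\omega$ a constant skew-symmetric matrix. If $\omega\psi(z)=0$, then $\omega\psi(y)$ is orthogonal to both $\psi(y)$ and $\psi(z)$, and it is zero if these two vectors are proportional. Such values cannot span the fiber $\psi(y)^\perp$, a contradiction.
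\end{proof}

\begin{Thm}\label{main}
Let $X\subsetneq\p^N$ be a smooth non-degenerate $n$-fold swept out by $m$-dimensional hyperquadrics through a point, with $m\geq n/2$. Then $X$ is a hyperquadric or, up to isomorphic projection, one of the following:
\begin{enumerate}
\item[i)] the Veronese surface in $\p^5$ or the cubic scroll in $\p^4$;
\item[ii)] a Segre variety $\p^1\times\p^2$, $\p^1\times\p^3$ or $\p^2\times\p^2$;
\item[iii)] $\G(1,4)\subset\p^9$ or $S^{10}\subset\p^{15}$, or a smooth linear section of one of these of codimension $1$ or $2$;
\item[iv)] $\G(1,5)\subset\p^{14}$ or the Cayley plane $E_6/P_1\subset\p^{26}$.
\end{enumerate}
In particular, $X$ is a hyperquadric if $n>16$.
\end{Thm}

All these varieties occur, since they are $LQEL$-manifolds with $\delta\geq n/2$ (see \cite{Rus}).

\begin{proof}
We may assume that $X$ is linearly normal and, by Lemma \ref{cihalf}, not a complete intersection. If $X$ is not prime Fano, then $m\leq2$ and $\delta\geq m$ by Prop. \ref{known}(ii), and Prop. \ref{lists}(i) gives i) or ii). If $X$ is prime Fano, then $e\geq m\geq n/2$, so $n\geq4b$. For $b\leq2$, Prop. \ref{lists}(ii) gives iii) or $\G(1,5)$.

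Suppose $b\geq3$, and use the notation of section \ref{conics}. The hypothesis $2m\geq n$ reads $m\geq2b+g$. Thus $m\geq6$ and $e\geq b+3$, so $s\geq e-1$ by Lemma \ref{W}. By \eqref{ranks},
$$k\leq2b+2-e\leq2-2g.$$
In particular $k<b$. Lemma \ref{gamma}(i) gives $l<b$, whence $r\geq2(m-b-1)\geq2b-2\geq4$. So $q$ is irreducible.

We claim that $\kappa=0$. Suppose not. Then $k\in\{1,2\}$ and $g=0$. The determinant of $\varphi$ is a form of degree $\kappa$ vanishing only where $q=0$, hence a positive power of $q$ up to a scalar. Thus $\kappa$ is even. By Lemma \ref{class} so is $b$, and therefore $b\geq4$ and $r\geq6$. On a general conic $C=C_w$, write $\bar F|_C=\bigoplus\O_{\p^1}(a_j)$. Then $a_j\geq1$ and $\sum(a_j-1)=k+1\leq3$.

If all $a_j\leq3$, differentiation at $y$ and $z$ gives an injection of sheaves $\K^+\to(\bar F_y\oplus\bar F_z)\otimes\O_P(1)$. Dividing by the subbundle $\O_P(1)$ and taking a general projection, we get an injection $\K\to\O_P(1)^{\oplus k}$. Its composite with $\varphi$ is a $k\times k$ matrix of linear forms whose determinant is a nonzero multiple of $q$. As $k\leq2$, this gives $r\leq4$, a contradiction.

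Otherwise $k=2$ and $\bar F|_C=\O_{\p^1}(4)\oplus\O_{\p^1}(1)^{\oplus(s-1)}$. Then $\nu$ has two zeros on $C$, counted with multiplicity. Since $Q$ has rank at least $8$, its class group is $\Z H$, so the divisorial part of the zero scheme of $\nu$ is a hyperplane section. Hence $\nu$ factors through a map $\O_Q(2)\to\bar F$, which is nonzero at $y$ and $z$. The induced map
$$\O_P(1)^{\oplus2}\oplus\O_P(2)=\pi_*\O(2H-y-z)\to\K^+$$
is injective on every fiber, so it is an isomorphism. Then $\kappa=3$ is odd, again a contradiction. This proves the claim.

By Lemma \ref{zero}, $2^{[(e-3)/2]}$ divides $b$. Since $e\geq2b\geq6$, we must have $b=4$ and $e=8$. So $Y\subset\p^{15}$ is a non-degenerate prime Fano tenfold of index $8$. A complete intersection with this dimension and index has codimension at most $3$, so $Y=S^{10}$ by Prop. \ref{lists}(ii). By Prop. \ref{lists}(iii), $X$ is the Cayley plane.
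\end{proof}

\section{Varieties swept out by smaller hyperquadrics}

\begin{Thm}\label{third}
Let $X\subsetneq\p^N$ be a smooth non-degenerate $n$-fold swept out by $m$-dimensional hyperquadrics through $z$. Assume that either
\begin{enumerate}
\item[(a)] $3m\geq n+2\log_2n+5$, or
\item[(b)] $z$ is general, $m>n/3$ and $n\geq27$.
\end{enumerate}
Then $X$ is a complete intersection. In case {\rm(b)}, either $X$ is a hyperquadric or its multidegree satisfies $\sum(d_j-1)\leq(n+3)/2-m$.
\end{Thm}
\begin{proof}
In both cases $m\geq3$. We may assume that $X$ is not a hyperquadric, and use the notation of section \ref{conics}. We shall check the two inequalities in Lemma \ref{W}.

(a) From $3e\geq n+6$ we get $b\leq e-3$. If $k\geq b$, then $s\leq b+1\leq e-2$ by \eqref{ranks}. Let $k<b$. We have $l+f\geq m-3$, and $b(b+g)\leq n^2/4$ because $2b+g\leq n$. Lemma \ref{gamma} gives
$$k+g\geq l+f-1-\log_2\bigl(b(b+g)\bigr)\geq m-2-2\log_2n.$$
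By \eqref{ranks}, $s\leq n+3-2m+2\log_2n\leq m-2\leq e-2$.

(b) Here $e\geq m\geq10$ and $0<b<e$. If $\kappa=0$, then $2^{[(e-3)/2]}$ divides $b$ by Lemma \ref{zero}. This forces $(e,b)=(10,8)$ and $n=26$, which is excluded. So $\kappa\neq0$.

The map $\varphi$ is now onto everywhere. Hence $\kappa>0$, and $G=\ker\varphi$ is a bundle of rank $g$ on $P=\p^{m-1}$. The non-constant polynomials $c_\bullet(G)$ and $c_\bullet(\K)$ have product $1$ in $\Z[h]/(h^m)$. Therefore $g\geq1$ and $k+g\geq m$. With $t=3m-n\geq1$ we obtain
$$s\leq e+1-(t+g),\qquad2b=2e-(t+3g).$$
If $t+g\geq3$, both inequalities of Lemma \ref{W} hold.

It remains to exclude $t=g=1$. In that case $b=m-1$ and $G=\O(-\kappa)$. Let $P_0\subset P$ be the projectivized radical of $q$. The sections of $\K^+$ coming from $U$ vanish on $P_0$, so $K$ generates $\K^+|_{P_0}$. Thus $G|_{P_0}$ maps onto $\O_{P_0}(1)$, which is possible only if $P_0$ is empty or a point. So $r\geq m-1$ and $f\geq[m/2]-1$. By Lemma \ref{gamma}(ii), $2^{[m/2]-2}$ divides $m(m-1)$. This fails for every $m\geq10$.

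Finally, we now know that $F=\bigoplus\O(d_j-1)$ and $s=c$. The bundle $\K^+=\bigoplus\pi_*\O((d_j-1)H-y-z)$ is a sum of positive line bundles. So $\K$ is ample, of rank $k=2b+1-c\geq1$, and $\varphi$ defines a finite map $\p(\K)\to\p^{k+g-1}$. Hence $g\geq m-1$. Since $\sum(d_j-1)=b+1$ and $2b=n-m-g$, the stated inequality follows.
\end{proof}

For $z$ general, this identifies the examples lying just below the bound of Theorem \ref{main} in odd dimension.

\begin{Cor}\label{two}
Let $n=2m+1\geq27$. Two general points of $X$ lie on an irreducible $m$-dimensional quadric in $X$ if and only if $X$ is a hyperquadric or a complete intersection of two hyperquadrics.
\end{Cor}
\begin{proof}
Hyperquadrics have this property, and so do intersections of two quadrics by \cite[Prop. 3.1]{Li}. For the converse, by Theorem \ref{third} we only have to exclude cubic hypersurfaces.

On a cubic, the $m$-plane residual to $Q$ in $\langle Q\rangle\cap X$ contains the third point of $X$ on $\langle y,z\rangle$, so these $m$-planes cover $X$. The normal bundle of a general one is thus generically generated by global sections. It is the kernel of a surjection $\O(1)^{\oplus(m+2)}\to\O(3)$, whose entries define a morphism $\p^m\to\p^{m+1}$ by quadrics. Now $m+1$ generically independent sections give $m+1$ divisors of bidegree $(1,1)$ in $\p^m\times\p^{m+1}$, and the graph of the morphism is an irreducible component of their intersection. Cutting with $m$ general hyperplanes of $\p^{m+1}$, B\'ezout's theorem gives $2^m\leq m+1$, which is false.
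\end{proof}

The Cayley plane shows that Theorem \ref{third}(b) fails for $n=16$. We have not decided whether $27$ can be replaced by $17$, whether the generality of $z$ is needed there, or whether equations of degree greater than two can occur.
\medskip

{\em Question:} Let $n>16$, and let $X$ be swept out by hyperquadrics of dimension $m>n/3$ through an arbitrary point. Is $X$ a complete intersection of quadrics?

\end{document}
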